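\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[The Myers-Nakai theorem for Banach-Finsler manifolds]{A short proof of the Myers-Nakai theorem for Banach-Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This note gives a short proof of a theorem of Jaramillo, Jim\'enez-Sevilla and S\'anchez-Gonz\'alez: a complete, $C^k$ uniformly bumpable Finsler manifold $M$ modeled on a $k$-admissible Banach space can be recovered, up to a weak $C^k$ Finsler isometry, from the normed algebra $C_b^k(M)$. The proof uses no compactification and no smooth approximation of norms. It also shows that (i) admissibility can be dropped, and (ii) uniform bumpability can be replaced by the existence of a Lipschitz $C^k$ smooth bump function on the model space.
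\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

This note is concerned with recovering a Finsler manifold $M$ from the algebra $C_b^k(M)$ of bounded $C^k$ functions with bounded first derivative. The question belongs to the family of \emph{Banach-Stone type theorems}, surveyed in \cite{GJ}.

For Riemannian manifolds and $k=1$ the answer is the Myers-Nakai theorem, due to S.~B. Myers \cite{Myers} in the compact case and to M. Nakai \cite{Nakai} in finite dimensions. I. Garrido, J.~A. Jaramillo and Y.~C. Rangel treated infinite-dimensional Riemannian manifolds \cite{GJR1} and finite-dimensional Finsler manifolds \cite{GJR2}. The version for Banach-Finsler manifolds is the main result of J.~A. Jaramillo, M. Jim\'enez-Sevilla and L. S\'anchez-Gonz\'alez \cite[Theorem 2.3]{JJS}. Their proof has two main parts. First, $M$ is compactified by the structure space of $C_b^k(M)$, and uniform bumpability is used to recognize the points of $M$ as those with a countable neighborhood basis. Second, distances are recovered from smooth approximations of the tangent norms, whose existence is the hypothesis called \emph{$k$-admissibility}. Structure spaces also underlie the later asymmetric results in \cite{V} and \cite{DJV}. We know of no other proof in the Banach-Finsler setting.

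Our aim is to replace both parts by two applications of the product rule. We regard $M$ as a subset of the dual of $C_b^k(M)$, with the \emph{norm} topology. Let $b$ be any cut-off function. The functions $\eta\, b\sin(u/\eta)$, with $u$ a linear coordinate and $\eta$ small, show that the dual norm locally gives the Finsler distance, up to a factor close to $1$. The functions $bg^n$, with $n$ large, show that the adjoint of an isomorphism preserves the norm closures of the manifolds. Continuation along paths then finishes the argument. In both computations the derivative of $b$ disappears in the limit, and this is why neither admissibility nor uniformity is needed.

The devices themselves are classical. The dual-norm distance between characters was used by D.~R. Sherbert \cite{Sherbert} for Lipschitz algebras; compare also A. Connes' distance formula \cite{Connes}. Rapid oscillation is the usual way of isolating the symbol of a differential operator, the use of high powers comes from the spectral radius formula, and continuation along paths is familiar from the theory of covering maps. The short verification of weak smoothness is the one in \cite[Lemma 2.5]{JJS}, which goes back to \cite{GJP}. Beyond textbook facts we quote two results, both quoted for the same purposes in \cite{JJS}: Palais' theorem on the Finsler metric and Theorem \ref{GL} below.

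\smallskip

We now fix the terminology, which follows \cite{JJS}. Banach spaces are real, manifolds are connected, Hausdorff and paracompact, and $1\le k\le\infty$. The support of a function is the closure of the set where it does not vanish.

\begin{defn}
A \textbf{$C^k$ Finsler manifold} (in the sense of Palais) is a $C^k$ manifold $M$, modeled on a Banach space $X$, with norms $\|\cdot\|_x$ on the tangent spaces $T_xM$ that define a continuous function on $TM$ and have the following property. For each chart $\varphi:U\to X$, the norms $|v|_x=\|d\varphi(x)^{-1}v\|_x$, $x\in U$, are equivalent to the norm of $X$; and, given $p\in U$ and $K>1$, we have $K^{-1}|\cdot|_p\le|\cdot|_x\le K|\cdot|_p$ for all $x$ near $p$.
\end{defn}

The \emph{Finsler metric} $d_M(x,y)$ is the infimum of the lengths $\int\|c'(t)\|_{c(t)}\,dt$ of the piecewise $C^1$ paths $c$ from $x$ to $y$. By \cite[Theorem 3.3]{Palais}, it is a metric and induces the topology of $M$. Completeness and the open balls $B_M(x,r)$ refer to this metric. For a real function $f\in C^1(M)$,
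\begin{equation}\label{lip}
\Lip(f)=\|df\|_\infty:=\sup\{df(x)v:\ x\in M,\ \|v\|_x\le1\}.
\end{equation}
Integration along paths gives ``$\le$''. For ``$\ge$'', take a $C^1$ path with $c'(0)=v$, divide $|f(c(t))-f(c(0))|\le\Lip(f)\int_0^t\|c'(s)\|_{c(s)}\,ds$ by $t$, and let $t\downarrow0$.

Let $p\in M$ and $K>1$. Composing a chart with an affine isomorphism and shrinking its domain, we get a $C^k$ diffeomorphism $\psi$ from an open neighborhood $V$ of $p$ onto an open ball of $T_pM$, with $d\psi(p)=\mathrm{Id}$ and
\begin{equation}\label{chart}
K^{-1}\|v\|_y\le\|d\psi(y)v\|_p\le K\|v\|_y\qquad(y\in V,\ v\in T_yM).
\end{equation}
We call $(V,\psi)$ a \emph{$K$-chart at $p$}. Pulling back a segment of the ball gives
\begin{equation}\label{segment}
d_M(y,z)\le K\|\psi(y)-\psi(z)\|_p\qquad(y,z\in V).
\end{equation}

Next we describe the maps that appear in the theorem.

\begin{defn}
A continuous map $h:M\to N$ between $C^k$ Finsler manifolds is \textbf{weakly $C^k$ smooth} if for each $x\in M$ there are a chart $\psi$ at $h(x)$ and a neighborhood of $x$ on which $\xi\circ\psi\circ h$ is $C^k$ for all continuous linear functionals $\xi$. A \textbf{weak $C^k$ Finsler isometry} is a distance-preserving bijection $h$ such that $h$ and $h^{-1}$ are weakly $C^k$ smooth; if one exists, $M$ and $N$ are \textbf{weakly $C^k$ equivalent}. A \textbf{$C^j$ Finsler isometry} is a $C^j$ diffeomorphism $h$ with $\|dh(x)v\|_{h(x)}=\|v\|_x$ for all $(x,v)\in TM$.
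\end{defn}

\begin{thm}[Guti\'errez and Llavona \cite{GL}]\label{GL}
Let $U$ and $V$ be open subsets of Banach spaces $X$ and $Y$, and let $g:U\to V$ satisfy $\xi\circ g\in C^k(U)$ for all $\xi\in Y^*$. Then $g$ is of class $C^{k-1}$, and $f\circ g\in C^k(U)$ for all $f\in C^k(V)$.
\end{thm}

This result is used only for the easy implication and the last sentence of Theorem \ref{main}. It plays no part in obtaining a weak $C^k$ Finsler isometry from an isomorphism.

We turn to the algebra $C_b^k(M)$, which consists of the real functions $f\in C^k(M)$ with
\[
\|f\|:=\max\{\|f\|_\infty,\|df\|_\infty\}<\infty.
\]
A \emph{normed algebra isomorphism} is a linear and multiplicative bijection that preserves this norm. Two algebras are \emph{equivalent as normed algebras} if there is such a map between them.

\begin{defn}
A $C^k$ Finsler manifold $M$ is \textbf{$C^k$ bumpable} if for each $p\in M$ and each open $U\ni p$ there is $b\in C_b^k(M)$ with $b(p)=1$ and $b=0$ off $U$.
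\end{defn}

The condition assumed in \cite{JJS}, \emph{$C^k$ uniform bumpability}, asks for such a function with $U=B_M(p,r)$, $0\le b\le 1$ and $\|db\|_\infty\le R/r$, for all $p$ and all $0<r<r_0$, where $R$ and $r_0$ are fixed. Thus uniformly bumpable manifolds are bumpable. So is every $C^k$ Finsler manifold whose model space has a Lipschitz $C^k$ bump function (a nonzero function with bounded support): translate and rescale the bump, compose it with a $2$-chart, and extend by zero.

Let $M$ be $C^k$ bumpable. Apply the definition to a smaller neighborhood, and compose with a smooth $\theta:\Real\to[0,1]$ such that $\theta(0)=0$ and $\theta=1$ near $1$. This gives $b\in C_b^k(M)$ with
\[
0\le b\le1,\qquad b=1\text{ near }p,\qquad\supp b\subset U.
\]
We call $b$ a \emph{cut-off for $(p,U)$}. If $u\in C^k(U)$ and $du$ are bounded, then $bu$, extended by zero, belongs to $C_b^k(M)$.

Finally, define $\delta:M\to C_b^k(M)^*$ by $\delta_x(f)=f(x)$. Cut-offs show that $\delta$ is injective, and \eqref{lip} gives
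\begin{equation}\label{delta}
\|\delta_x-\delta_y\|\le d_M(x,y).
\end{equation}
We write $\widehat M$ for the norm closure of $\delta(M)$, with the distance given by the dual norm.

\section{A Myers-Nakai Theorem}

Since uniformly bumpable manifolds are bumpable, the following statement contains \cite[Theorem 2.3]{JJS}.

\begin{thm}\label{main}
Let $M$ and $N$ be complete, $C^k$ bumpable, $C^k$ Finsler manifolds. The normed algebra isomorphisms $T:C_b^k(N)\to C_b^k(M)$ are exactly the maps $Tf=f\circ h$, where $h:M\to N$ is a weak $C^k$ Finsler isometry. Hence $M$ and $N$ are weakly $C^k$ equivalent if and only if their algebras are equivalent as normed algebras. If $k\ge2$, every such $h$ is a $C^{k-1}$ Finsler isometry.
\end{thm}

We prepare the proof in three steps, in which $M$ and $N$ are as in the theorem. The first one compares the two distances near a point.

\begin{lem}\label{local}
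Let $p\in N$ and $K>1$. There is an open set $W\ni p$ such that
\begin{enumerate}
\item[(i)] $d_N(y,z)\le K^4\|\delta_y-\delta_z\|$ for all $y,z\in W$;
\item[(ii)] $\delta(W)$ is a neighborhood of $\delta_p$ in $\widehat N$.
\end{enumerate}
Moreover, for all $v\in T_pN$,
\begin{equation}\label{norm}
\|v\|_p=\sup\{df(p)v:\ f\in C_b^k(N),\ \|f\|\le1\}.
\end{equation}
\end{lem}

\begin{proof}
Take a $K$-chart $(V,\psi)$ at $p$, a cut-off $b$ for $(p,V)$, and $\eta\in(0,1]$ with $K+\eta\|db\|_\infty\le K^2$. For $z\in V$ and $\xi$ in the closed unit ball of $(T_pN)^*$, put
\[
f_{z,\xi}=\eta\, b\,\sin\frac{\xi(\psi-\psi(z))}{\eta}\in C_b^k(N).
\]
Then $|f_{z,\xi}|\le1$, and on $V$ we have $df_{z,\xi}=b\cos(\cdots)\,\xi\circ d\psi+\eta\sin(\cdots)\,db$. Hence $\|f_{z,\xi}\|\le K^2$ by \eqref{chart}.

(i) Choose an open neighborhood $W\subset V$ of $p$ on which $b=1$, so small that $t\le K\eta\sin(t/\eta)$ for $0\le t\le\diam\psi(W)$. Given $y,z\in W$, let $t=\|\psi(y)-\psi(z)\|_p$. By the Hahn-Banach theorem we can pick $\xi$ with $\xi(\psi(y)-\psi(z))=t$. Then \eqref{segment} gives
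\[
d_N(y,z)\le Kt\le K^2\eta\sin(t/\eta)=K^2(\delta_y-\delta_z)(f_{z,\xi})\le K^4\|\delta_y-\delta_z\|.
\]

(ii) Let $c$ be a cut-off for $(p,W)$. The set $\{\chi\in\widehat N:\chi(c)\ne0\}$ is open in $\widehat N$ and contains $\delta_p$. If $\chi=\lim\delta_{y_n}$ belongs to it, then $y_n\in W$ for large $n$. By (i), $(y_n)$ is Cauchy, so it converges to some $y\in N$. Thus $\chi=\delta_y$ by \eqref{delta}, and $y\in W$ because $c(y)\neq0$.

In \eqref{norm} the inequality ``$\ge$'' is clear. Since $df_{p,\xi}(p)=\xi$, the supremum is at least $K^{-2}\|v\|_p$, and $K>1$ is arbitrary.
\end{proof}

The second step says that a Lipschitz path in $\widehat N$ cannot leave the manifold.

\begin{prop}\label{paths}
Let $\gamma:[0,\ell]\to\widehat N$ be $1$-Lipschitz, with $\gamma(0)=\delta_y$ for some $y\in N$. Then $\gamma(\ell)=\delta_z$ for some $z\in N$ with $d_N(y,z)\le\ell$.
\end{prop}

\begin{proof}
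Identify $N$ with $\delta(N)$ and fix $K>1$. Let $J$ be the set of those $t\in[0,\ell]$ for which $\gamma|_{[0,t]}$ takes values in $N$ and is $K^4$-Lipschitz for $d_N$. Then $0\in J$; let $s=\sup J$. If $s>0$, completeness provides a $d_N$-limit of $\gamma(t)$ as $t\uparrow s$, and this limit is $\gamma(s)$ by \eqref{delta}. So $s\in J$ in every case. By Lemma \ref{local} at $p=\gamma(s)$, on a neighborhood of $s$ in $[0,\ell]$ the path stays in $N$ and is $K^4$-Lipschitz for $d_N$. This forces $s=\ell$. Hence $z=\gamma(\ell)$ lies in $N$ and $d_N(y,z)\le K^4\ell$. Now let $K\downarrow1$.
\end{proof}

The third step is the only place where the multiplicativity of $T$ is used.

\begin{prop}\label{closure}
If $T:C_b^k(N)\to C_b^k(M)$ is a normed algebra isomorphism, then its adjoint $T^*$ maps $\widehat M$ isometrically onto $\widehat N$.
\end{prop}

\begin{proof}
The adjoint is a surjective linear isometry. By symmetry, it suffices to show that $T^*\delta_x\in\widehat N$ for each $x\in M$. Let $\varepsilon>0$ and let $b$ be a cut-off for $(x,B_M(x,\varepsilon))$. Choose $y\in N$ with $(T^{-1}b)(y)\ne0$. The functional $\chi=\delta_y\circ T^{-1}$ is multiplicative, $\|\chi\|=\chi(1)=1$, and $\chi(b)\ne0$.

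Let $f\in C_b^k(M)$ with $\|f\|\le1$, and put $g=f-f(x)$. Then $\|dg\|_\infty\le1$, and $|g|\le\varepsilon$ on $\supp b$. By the product rule,
\[
|\chi(b)|\,|\chi(g)|^n=|\chi(bg^n)|\le\|bg^n\|\le\|b\|\,(\varepsilon^n+n\varepsilon^{n-1}).
\]
Taking $n$th roots and letting $n\to\infty$, we get $|\chi(f)-f(x)|=|\chi(g)|\le\varepsilon$. Therefore $\|\delta_y-T^*\delta_x\|=\|\chi-\delta_x\|\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h$ be a weak $C^k$ Finsler isometry and $f\in C_b^k(N)$. Then $f\circ h$ is $C^k$ by Theorem \ref{GL}, applied in charts, and $\|f\circ h\|=\|f\|$ by \eqref{lip}. The same holds for $h^{-1}$, so $f\mapsto f\circ h$ is a normed algebra isomorphism.

\smallskip

Conversely, let $T$ be a normed algebra isomorphism. In $\widehat N$, the set $T^*\delta(M)$ is dense by Proposition \ref{closure}, and $\delta(N)$ is open by Lemma \ref{local}(ii). Hence $T^*\delta_{x_0}\in\delta(N)$ for some $x_0\in M$.

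Any piecewise $C^1$ path in $M$, once reparametrized by arc length, is carried by $T^*\circ\delta$ to a $1$-Lipschitz path in $\widehat N$. Applying Proposition \ref{paths} to paths that start at $x_0$, we find for each $x\in M$ a point $h(x)\in N$ with $T^*\delta_x=\delta_{h(x)}$. This means that $Tf=f\circ h$ for all $f$. Applying it to paths from $x$ to $x'$, we get $d_N(h(x),h(x'))\le d_M(x,x')$. In the same way $T^{-1}$ gives a $1$-Lipschitz map $N\to M$, which is the inverse of $h$ because $\delta$ is injective. So $h$ is a distance-preserving bijection.

To check weak smoothness at $x\in M$, take a $2$-chart $(V,\psi)$ at $p=h(x)$ and a cut-off $b$ for $(p,V)$. Let $U$ be an open neighborhood of $x$ on which $b\circ h=1$. For every $\xi\in(T_pN)^*$, the function $\xi\circ\psi\circ h$ agrees on $U$ with the $C^k$ function $T\big(b\cdot(\xi\circ\psi)\big)$. Thus $h$ is weakly $C^k$ smooth, and by symmetry so is $h^{-1}$.

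\smallskip

Finally, let $k\ge2$. By Theorem \ref{GL}, $h$ is a $C^{k-1}$ diffeomorphism. Since $T$ maps the unit ball onto the unit ball, the chain rule and \eqref{norm}, used in both $N$ and $M$, give
\[
\|dh(x)v\|_{h(x)}=\sup_{\|f\|\le1}d(Tf)(x)v=\|v\|_x.\qedhere
\]
\end{proof}

\begin{rem}
It is asked in \cite{JJS} whether a non-separable $C^k$ Finsler manifold is $C^k$ uniformly bumpable as soon as its model space has a Lipschitz $C^k$ bump function. The proof above does not decide this. It shows that the Myers-Nakai theorem does not depend on the answer.
\end{rem}

We end with two consequences. The first was obtained in \cite{JJS} for separable manifolds.

\begin{cor}
All the conclusions of Theorem \ref{main} hold for complete $C^k$ Finsler manifolds, separable or not, whose model spaces have Lipschitz $C^k$ bump functions.
\end{cor}

The second was obtained there for $k=1$ and weakly compactly generated spaces. It follows from the first one and the Mazur-Ulam theorem, by which a distance-preserving bijection between real Banach spaces is affine.

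\begin{cor}
Let $X$ and $Y$ be Banach spaces with Lipschitz $C^k$ bump functions. The normed algebra isomorphisms $C_b^k(Y)\to C_b^k(X)$ are exactly the maps $f\mapsto f\circ h$, where $h$ is an affine isometry of $X$ onto $Y$. In particular, the two algebras are equivalent if and only if $X$ and $Y$ are linearly isometric.
\end{cor}

\end{document}
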